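\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\deghat}{\widehat{\deg}}

\title{A linear algebra approach to random systems of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bruce and Erman on the probability that
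random forms over a finite field are parameters on a projective scheme. We take a
union bound over the linear conditions that subvarieties impose on forms, and count
those conditions by linear algebra. This replaces the induction on the number of
forms, B\'ezout's theorem, and the medium and high degree stages of the sieve. The
same estimate gives Bruce and Erman's expansion of the error term. A separate
argument with norms improves their degree bound for Noether normalization.
\end{abstract}

\maketitle
\setcounter{section}{1}

Let $X\subseteq\PP^r_{\FF_q}$ be a closed subscheme of dimension $n$. Any $n+1$ forms
of the same degree with no common zero on $X$ define a finite morphism $X\to\PP^n$,
and Bruce and Erman~\cite{BE} studied how often random forms have this property. As
in their paper, for $0\le k\le n$ we call $f_0,\dots,f_k$ \textsf{parameters on $X$}
when $X\cap\VV(f_0,\dots,f_k)$ has dimension $n-k-1$, where $\dim\emptyset=-1$.

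The forms fail to be parameters exactly when they all vanish on some subvariety
$Z\subseteq X$ of dimension $n-k$. For a single $Z$, the probability of this is easy
to compute. For $k>0$, however, there are infinitely many $Z$, and the sum of their
probabilities diverges.

\begin{question}
Can this union bound be repaired?
\end{question}

We show that it can, and obtain a new proof of the following theorem. Put
$S=\FF_q[x_0,\dots,x_r]$, and let $p_k(d)$ be the probability that $k+1$ independent,
uniformly random elements of $S_d$ are parameters on $X$. Recall that
$\zeta_X(s)=\prod_P(1-q^{-s\deg P})^{-1}$, where $P$ runs over the closed points
of~$X$.

\begin{thmA}[{\cite[Theorem~B]{BE}}]
For every closed subscheme $X\subseteq\PP^r_{\FF_q}$ of dimension $n$,
\[
\lim_{d\to\infty}p_k(d)=
\begin{cases}
1&\text{if }k<n,\\
\zeta_X(n+1)^{-1}&\text{if }k=n.
\end{cases}
\]
\end{thmA}

The case $k=n$ goes back to Bucur and Kedlaya~\cite[Theorem~1.2]{BK}, who state it
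for smooth $X$. Both \cite{BK} and \cite{BE} build on Poonen's sieve~\cite{Poo}. They
choose the forms one at a time and bound the number of components of each partial
intersection by B\'ezout's theorem. For $k=n$ they treat points of low, medium and
high degree by three different arguments, and the second of these uses a point count
of Lang and Weil.

Our starting point is that vanishing on $Z$ depends only on the subspace
$I(Z)_d\subseteq S_d$, so each subspace needs to be counted only once. We show that
the number of such subspaces of codimension $h$ is at most $q^{kh}$ times a
polynomial in $h$, uniformly in $d$. Each one contains all of $f_0,\dots,f_k$ with
probability $q^{-(k+1)h}$, so the union bound now converges. The count comes from one
explicit product of forms, and needs nothing from algebraic geometry beyond basic
dimension theory. Theorem~A then follows just as one proves that two random integers
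are coprime with probability $\zeta(2)^{-1}$.

The same bound gives the finer result of Bruce and Erman for $k<n$. Write $|Y|$ for
the number of irreducible components of $Y$.

\begin{thmB}[{\cite[Theorem~6.2]{BE}}]
Let $k<n$, put $m=n-k$, and fix an integer $e\ge0$. As $d\to\infty$,
\[
p_k(d)=1-\sum_Y(-1)^{|Y|-1}q^{-(k+1)h^0(Y,\cO_Y(d))}
+o\Bigl(q^{-e(k+1)\binom{d+m}{m}}\Bigr),
\]
where $Y$ runs over the nonempty reduced closed subschemes of $X$ of pure dimension
$m$ and degree at most $e$.
\end{thmB}

For $e=1$ the schemes $Y$ are linear spaces, and we recover
\cite[Corollary~1.2]{BE}.

\begin{cor}
If $m=n-k>0$, then $q^{(k+1)\binom{d+m}{m}}(1-p_k(d))$ converges to the number of
$m$-planes in $X$ that are defined over $\FF_q$.
\end{cor}

Bruce and Erman apply their estimates to bound the degree of a Noether normalization.
For this application a direct construction does better. Let $\deghat(X)$ be the sum
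of the degrees of all the irreducible components of $X_{\mathrm{red}}$.

\begin{thmC}
If $d\ge1$ and $q^d\ge d^n\,\deghat(X)$, then some $f_0,\dots,f_n\in S_d$ define a
finite morphism $X\to\PP^n_{\FF_q}$.
\end{thmC}

The hypotheses of \cite[Theorem~C]{BE} imply this inequality, and also require
$\max\{d,q/d^n\}\ge\deghat(X)$. The forms obtained there have degree $d^{n+1}$. We
recover that result by raising our $f_i$ to the power $d^n$. For fixed $q$ and $n$,
our degree bound is logarithmic in $\deghat(X)$, while theirs is polynomial.

Several ideas below come from earlier work. The reduction to subvarieties of
dimension $n-k$ and the inclusion--exclusion in Theorem~B are from \cite{BE}. The
treatment of finitely many closed points is Poonen's. Counting objects by attaching
linearly independent polynomials to them is a standard method in combinatorics, and
our use of it is modeled on the zero-pattern bound of R\'onyai, Babai and
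Ganapathy~\cite{RBG}; see \cite{BP} for zero-patterns on varieties. The norm forms
in Theorem~C are a classical device. What we believe to be new is the count in
\S\ref{sec:count} and its use in place of the sieve. That count has a larger
polynomial factor than the explicit estimate \cite[Proposition~5.1]{BE}, which does
not affect Theorems~A and~B. We do not revisit the results of \cite{BE} on
codimensions or on schemes over $\mathbb Z$ and $\FF_q[t]$.

We collect three elementary facts in \S\ref{sec:background}, prove the key count in
\S\ref{sec:count}, and deduce Theorem~A in \S\ref{sec:limit}. Theorems~B and~C are
proved in \S\ref{sec:error} and \S\ref{sec:norms}, and \S\ref{sec:examples} gives
examples.

\section{Background}\label{sec:background}

Throughout, $d\ge1$ and $m=n-k$. A \textsf{subvariety} is an integral closed
subscheme over $\FF_q$. A closed subscheme $Y\subseteq\PP^r$ has saturated ideal
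$I(Y)$ and Hilbert function $h_Y(d)=\dim(S/I(Y))_d$, so
\begin{equation}\label{eq:local}
\Prob(f_0,\dots,f_k\text{ all vanish on }Y)=q^{-(k+1)h_Y(d)}.
\end{equation}
Intersecting with a hypersurface lowers dimension by at most one. Hence
$f_0,\dots,f_k$ fail to be parameters on $X$ if and only if they all vanish on some
$m$-dimensional subvariety of $X$.

The following facts are standard; for (2) and (3) compare
\cite[Lemmas~2.1 and~2.5]{Poo}.

\begin{lemma}\label{lem:basic}\
\begin{enumerate}
\item If $Z$ is a subvariety of dimension $m$, then $h_Z(d)\ge\binom{d+m}{m}$.
\item If $P$ is a closed point, then $\min\{d+1,\deg P\}\le h_P(d)\le\deg P$.
\item If $P_1,\dots,P_s$ are distinct closed points, then
$S_d\to\bigoplus_i(S/I(P_i))_d$ is surjective for $d\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The domain $S/I(Z)$ has transcendence degree $m+1$, so some $m+1$ of the
variables are algebraically independent in it.

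(2) Say $x_0(P)\ne0$. Division by $x_0^d$ identifies $(S/I(P))_d$ with the span
$F_d\subseteq\kappa(P)$ of the monomials of degree at most $d$ in the $x_i/x_0$. If
$F_d=F_{d+1}$, then $F_d$ is stable under multiplication by these generators, so
$F_d=\kappa(P)$. Thus $\dim F_d$ starts at $\dim F_0=1$ and increases strictly until
it reaches $\deg P$.

(3) Choose a form $g_i$ that vanishes at $P_j$ exactly when $j\ne i$. Multiplication
by $g_i$ is injective on $S/I(P_i)$, hence bijective in large degrees by (2). So the
multiples of $g_i$ map onto the $i$th summand.
\end{proof}

\section{A uniform upper bound on the number of vanishing conditions}
\label{sec:count}

Let $a(d,h)$ be the number of subspaces of codimension $h$ in $S_d$ that equal
$I(Z)_d$ for some $m$-dimensional subvariety $Z\subseteq X$. Since the Hilbert
polynomial of $X$ has degree $n$, we may fix $\alpha$ with $h_X(t)\le\alpha t^n$ for
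all $t\ge1$. Put $C=2^n\,n!\,\alpha$. The same $C$ serves over every finite extension
of $\FF_q$, because extending the field does not change $h_X$.

\begin{lemma}\label{lem:key}
With $N=\dim S_d$, we have $a(d,h)\le C\,(dNq^h)^k$.
\end{lemma}

\begin{proof}
We may assume $1\le h\le N$, since otherwise $a(d,h)=0$. For each subspace $W$
counted by $a(d,h)$, choose an $m$-dimensional subvariety $Z_W\subseteq X$ with
$I(Z_W)_d=W$. Choose also a basis $w_1,\dots,w_{N-h}$ of $W$ and a complement $U$ of
$W$ in $S_d$. Set
\[
g_W=\prod_{u\in U\setminus\{0\}}u\,(u+w_1)(u+w_2)\cdots(u+w_{N-h}).
\]
All the $g_W$ have the same degree $t=d(N-h+1)(q^h-1)$, and $1\le t\le dNq^h$.

No factor of $g_W$ lies in $W$, so $g_W$ is not in the prime ideal $I(Z_W)$. On the
other hand, every subspace $W'\ne W$ of codimension $h$ contains a factor of $g_W$.
This is clear if $W'\cap U\ne0$. Otherwise $S_d=U\oplus W'$. In that case pick
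$w_j\notin W'$ and then $u\in U$ with $u+w_j\in W'$; necessarily $u\ne0$.

Thus $g_W$ is nonzero on $Z_W$ and vanishes on every other $Z_{W'}$. It follows that
the image of the restriction map
\[
(S/I(X))_{2t}\longrightarrow\bigoplus_W\,(S/I(Z_W))_{2t}
\]
contains $\bigoplus_W g_W\cdot(S/I(Z_W))_t$. Each $S/I(Z_W)$ is a domain, so
comparing dimensions and using Lemma~\ref{lem:basic}(1) gives
\[
a(d,h)\,\frac{t^m}{m!}\ \le\ \sum_W h_{Z_W}(t)\ \le\ h_X(2t)\ \le\ \alpha\,(2t)^n.
\]
Therefore $a(d,h)\le Ct^{n-m}=Ct^k$.
\end{proof}

\begin{prop}\label{prop:tail}
Put $c=(r+1)k$. For integers $H\ge1$, with an implied constant independent of $d$
and $H$,
\[
\Prob\left(\begin{matrix}
f_0,\dots,f_k\text{ all vanish on some subvariety }Z\subseteq X\\
\text{with }\dim Z=m\text{ and }h_Z(d)\ge H
\end{matrix}\right)=O\bigl(H^cq^{-H}\bigr).
\]
\end{prop}

\begin{proof}
We claim that $a(d,h)=O(h^cq^{kh})$, uniformly in $d$. For $h>d$ this is
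Lemma~\ref{lem:key}, because $dN\le(d+1)^{r+1}\le h^{r+1}$. For $h\le d$,
Lemma~\ref{lem:basic} shows that a subvariety with $h_Z(d)=h$ is a closed point of
degree $h$. So either $a(d,h)=0$, or $k=n$ and $a(d,h)\le\#X(\FF_{q^h})$. Now apply
Lemma~\ref{lem:key} over $\FF_{q^h}$ to subspaces of codimension one in the linear
forms. Distinct rational points give distinct subspaces, so
$\#X(\FF_{q^h})\le C((r+1)q^h)^n$. This proves the claim.

By the union bound over subspaces, the probability is at most
\[
\sum_{h\ge H}a(d,h)\,q^{-(k+1)h}
=O\Bigl(\sum_{h\ge H}h^cq^{-h}\Bigr)=O\bigl(H^cq^{-H}\bigr).\qedhere
\]
\end{proof}

\section{Probabilistic Analysis I: Proof of Theorem~A}\label{sec:limit}

\begin{proof}[Proof of Theorem~A]
Let $k<n$. Every subvariety $Z$ of dimension $m\ge1$ has $h_Z(d)\ge d$ by
Lemma~\ref{lem:basic}(1). Proposition~\ref{prop:tail} with $H=d$ gives
$1-p_k(d)=O(d^cq^{-d})$, which tends to $0$.

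Let $k=n$ and fix $e\ge1$. There are finitely many closed points of $X$ of degree at
most $e$. For $d\gg0$, Lemma~\ref{lem:basic}(2) and (3) show that none of them is a
common zero of $f_0,\dots,f_n$ with probability exactly
\[
\Pi_e=\prod_{\deg P\le e}\bigl(1-q^{-(n+1)\deg P}\bigr).
\]
Every other closed point has $h_P(d)\ge e$ once $d\ge e$. So
Proposition~\ref{prop:tail} gives $p_n(d)=\Pi_e+O(e^cq^{-e})$ for $d\gg0$, with a
constant independent of $d$ and $e$. Let $d\to\infty$ and then $e\to\infty$. Since
$\Pi_e\to\zeta_X(n+1)^{-1}$, the theorem follows.
\end{proof}

\section{Probabilistic Analysis II: Proof of Theorem~B}\label{sec:error}

Theorem~B is stated in terms of degrees, so we need two known facts about them. The
first is a weak form of a bound of Nesterenko and Sombra
(see \cite[Theorem~2.4]{Som}), and it takes the place of \cite[Lemma~3.1]{BE}. The
second follows from a classical cone construction~\cite{Mum}. We prove both.

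\begin{lemma}\label{lem:degree}
Fix an integer $M\ge0$, and consider subvarieties $Z\subseteq\PP^r_{\FF_q}$ of
dimension $m$.
\begin{enumerate}
\item If $\deg Z>M$ and $d\ge M$, then $h_Z(d)\ge(M+1)\binom{d-M+m}{m}$.
\item Only finitely many $Z$ have $\deg Z\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\overline{\FF}_q$. The scheme $Z_K$ is reduced of pure dimension $m$, with
homogeneous coordinate ring $R=K\otimes S/I(Z)$.

(1) As $K$ is infinite, $R$ is finite over a polynomial subring $A$ generated by
$m+1$ linear forms. The rank of $R$ over $A$ is $\deg Z$, by comparison of the
leading terms of their Hilbert polynomials. So if $L$ is the fraction field of $A$,
then $L\otimes_AR$ is an $L$-algebra of dimension $\deg Z$ generated by the $x_i$.
As in Lemma~\ref{lem:basic}(2), the $L$-span of the monomials of degree at most $j$
grows strictly with $j$ until it is the whole algebra. Hence there are monomials
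$\mu_0,\dots,\mu_M$ of degree at most $M$ that are linearly independent over $A$.
Then $R_d$ contains $\bigoplus_jA_{d-\deg\mu_j}\,\mu_j$, and each summand has
dimension at least $\binom{d-M+m}{m}$.

(2) Since $S_M$ is a finite set, it suffices to show that $Z$ is the zero set of
$I(Z)_M$. This can be checked over $K$. Let $p$ be a $K$-point outside $Z_K$. The
lines joining $p$ to $Z_K$ sweep out a set of dimension $m+1$, which misses a general
linear space $\Lambda$ of dimension $r-m-2$ (empty if $m=r-1$). The cone over $Z_K$
with vertex $\Lambda$ is then a hypersurface of degree at most $M$ that contains
$Z_K$ and misses $p$. Multiplying its equation by a power of a linear form that is
nonzero at $p$, we get an element of $I(Z_K)_M$ that is nonzero at $p$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Put $M=e(k+1)$ and $b=\binom{d+m}{m}$. The permitted error is $o(q^{-Mb})$, and
$b\to\infty$ because $m\ge1$. Apply Proposition~\ref{prop:tail} with
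\[
H=(M+1)\tbinom{d-M+m}{m}=(M+1+o(1))\,b.
\]
By Lemma~\ref{lem:degree}(1), the forms vanish on an $m$-dimensional subvariety of
$X$ of degree greater than $M$ with probability $O(H^cq^{-H})=o(q^{-Mb})$.

The remaining $m$-dimensional subvarieties of $X$ form a finite set, by
Lemma~\ref{lem:degree}(2). Inclusion--exclusion and \eqref{eq:local} therefore give
\[
1-p_k(d)=\sum_Y(-1)^{|Y|-1}q^{-(k+1)h_Y(d)}+o(q^{-Mb}),
\]
where $Y$ runs over the nonempty reduced unions of members of this set. There are
finitely many $Y$, and they do not depend on $d$. For each of them and $d\gg0$,
\[
h_Y(d)=h^0(Y,\cO_Y(d))=(\deg Y+o(1))\,b.
\]
So the terms with $\deg Y>e$ are $o(q^{-Mb})$. Since $e\le M$, the terms with
$\deg Y\le e$ are exactly those in the theorem.
\end{proof}

\section{Noether normalization via norms}\label{sec:norms}

This section is independent of the others. It uses B\'ezout's inequality
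\cite[Example~12.3.1]{Ful} in the form
$\deghat(Y\cap\VV(f))\le\deg f\cdot\deghat(Y)$, for a closed subscheme
$Y\subseteq\PP^r$ and a nonconstant form $f$.

\begin{proof}[Proof of Theorem~C]
Put $Q=q^d$. Let $0\le i\le n$, and suppose that $f_0,\dots,f_{i-1}\in S_d$ have been
chosen so that $X_i=X\cap\VV(f_0,\dots,f_{i-1})$ has dimension at most $n-i$. Then
$\deghat(X_i)\le d^i\,\deghat(X)\le Q$, so $X_i$ has at most $Q$ geometric
irreducible components.

The linear forms over $\FF_Q$ that vanish on a given component form a proper subspace
of $\FF_Q^{r+1}$. The union of at most $Q$ proper subspaces has at most
$1+Q(Q^r-1)<Q^{r+1}$ elements. Hence some linear form $\ell$ over $\FF_Q$ vanishes
identically on no component. The same holds for each conjugate of $\ell$, because
Frobenius permutes the components. So it holds for the norm
\[
f_i=\prod_{\sigma\in\operatorname{Gal}(\FF_Q/\FF_q)}\ell^\sigma\ \in\ S_d,
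\]
and $\dim X_{i+1}\le n-i-1$.

After $n+1$ steps the forms have no common zero on $X$. The resulting morphism
$X\to\PP^n$ pulls $\cO(1)$ back to the ample bundle $\cO_X(d)$, so it is finite.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $X=\PP^1$ and $k=1$. No nonzero form of degree $d$ vanishes at a closed point of
degree greater than $d$. Each of these infinitely many points contributes
$q^{-2(d+1)}$ to the union bound over points. They all give the same subspace $W=0$,
so Proposition~\ref{prop:tail} counts them once.
\end{example}

\begin{example}
On $\PP^1$, take $d=h=1$, $w_1=x_1$ and $U=\langle x_0\rangle$ in
Lemma~\ref{lem:key}. Then
$g_W=\prod_{\lambda\in\FF_q^\times}\lambda x_0(\lambda x_0+x_1)$ vanishes at every
rational point except $[1:0]$. So the construction extends Lagrange interpolation.
\end{example}

\begin{example}
Theorem~C is sharp for $n=0$. Let $X$ be the reduced union of all rational points of
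$\PP^r$. Then $\deghat(X)\le q^{r+1}$, so the theorem gives a form of degree $r+1$
with no zero on $X$. By Chevalley's theorem, every form of degree $d$ with
$1\le d\le r$ has a zero on $X$.
\end{example}

\end{document}
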